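\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}

\title{Disagreement in Informal Elections: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In an informal election, privately informed senders vote on a proposal, and a receiver who is not bound by the vote decides. \citet{chen} proved that such an election cannot aggregate information if there is an intermediate state, however unlikely, in which the two sides want different policies. The expected number of approvals and the receiver's cutoff stay bounded as the population grows, and her error probability stays bounded away from zero. This paper gives a short proof of the full theorem. The argument takes place at a fixed population size and uses only the concavity of the logarithm, which turns two incentive constraints into two linear inequalities. The resulting constants are explicit. The same two constraints also give a short proof of Chen's characterization of when any information can be transmitted.
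\end{abstract}

\section{Introduction}

A manager who consults shareholders, or a government that receives a petition, can learn from a head count but is free to ignore it. When the count is binding, large electorates make good use of dispersed information \citep{fp97,fp98}. When it is only advisory, voters must anticipate how a decision-maker with her own interests will use what they reveal.

\citet{chen} shows how much this matters. In Chen's model, $N$ senders observe noisy signals and then approve or reject a proposal. A receiver sees the number of approvals and decides. Everyone opposes the proposal in a low state and supports it in a high state. In a medium state, the receiver supports it and the senders oppose it. Chen's main theorem (Theorem~3 of that paper) says that, if the medium state has positive probability, the expected number of approvals and the receiver's cutoff are bounded over all informative equilibria and all $N$. Moreover, the receiver errs in the two extreme states with a probability that does not vanish.

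This paper gives a direct proof of that theorem. Let $\pi_L,\pi_M,\pi_H$ be the probabilities that a sender is pivotal in the three states. A sender is willing to approve only if $\pi_M/\pi_H$ is at most a constant. The receiver is willing to refuse just below her cutoff only if $\pi_M/\pi_L$ is at most a constant. After taking logarithms and applying $\log(1+z)\le z$, these conditions become two linear inequalities in two nonnegative variables: the cutoff and a proxy for the expected number of approvals. The two lines have different slopes, and the region between them is bounded. The error bound follows because, with probability bounded away from zero, nobody approves in the high state.

The only earlier proof that we know of is Chen's. After a preliminary lemma, it has four stages. A compactness argument with Kullback--Leibler divergences, split into two cases, shows that the approval probability tends to zero. A second argument by contradiction, based on an expansion of the divergence, gives the rate $1/N$. Two further estimates then bound the cutoff and the error. Here, one inequality at fixed $N$ (Lemma~\ref{lem:pivot}) replaces the first three stages, and one line replaces the fourth. No sequences of equilibria, divergences, or asymptotic expansions are needed. The proof also yields explicit constants. In particular, the cutoff is at most logarithmic in the inverse probability of the medium state, and this order cannot be improved.

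We then draw two consequences, neither of which is needed for the main proof. First, the error bound holds whichever side is more eager to adopt the proposal, an extension that Chen announces in a footnote. Second, we recover Chen's conditions for information transmission (Theorem~4 of that paper). Working with inequalities lets us establish the threshold in that result, and its comparative statics, without solving for it.

Our argument owes several ingredients to earlier work. Conditioning on the pivotal event is standard in strategic voting \citep{asb,fp97}. Comparing a sender's incentives at the cutoff with the receiver's incentives one vote below it comes from the two-state models of \citet{lm} and \citet{battaglini}. Chen's proof already weighs the medium state against the high state for the senders and against the low state for the receiver, and Lemma~\ref{lem:bad} below is Chen's Lemma~1, which we reprove. Chen also uses strict concavity of the logarithm, in a Poisson limit, when studying the transmission threshold. Our contribution is to apply it to the pivotal probabilities of the finite game, where it gives the main theorem at once. Related models include those of \citet{ms} on polls, \citet{el} on informal elections with participation costs, and \citet{wyz} on advisory committees.

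\section{Model}

\subsection{Model Setting}

The model is that of \citet{chen}. There are $N>1$ senders (he) and one receiver (she). The state $\theta\in\{L,M,H\}$ has prior probability $q_\theta$, and we assume throughout that $q_L,q_M,q_H>0$. Each sender has a private signal, $g$ or $b$. Given $\theta$, the signals are independent, and each equals $g$ with probability $\rho_\theta$, where
\[
0<\rho_L<\rho_M<\rho_H<1.
\]
The senders simultaneously approve or reject. The receiver learns the number $T$ of approvals and selects the proposal or the status quo. The status quo pays zero to everyone. The proposal pays $U_S(\theta)$ to each sender and $U_R(\theta)$ to the receiver, with
\[
U_S(L),\,U_S(M)<0<U_S(H),\qquad U_R(L)<0<U_R(M),\,U_R(H).
\]

\subsection{Sources of Conflict}

The two sides want different policies in the \emph{disagreement state} $M$. They may also trade off $L$ against $H$ differently. Like Chen, we assume that this second conflict points in the same direction as the first:
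\begin{equation}\label{eq:order}
\kappa:=\frac{U_S(L)}{U_S(H)}\cdot\frac{U_R(H)}{U_R(L)}\ge 1.
\end{equation}
It is convenient to normalize the payoffs and absorb the prior by setting
\[
u_\theta:=q_\theta\frac{U_S(\theta)}{U_S(H)},\qquad
v_\theta:=q_\theta\frac{U_R(\theta)}{U_R(H)}.
\]
Then $u_H=v_H$, $u_M<0<v_M$, and $u_L=\kappa v_L<0$. Thus \eqref{eq:order} says that $v_\theta\ge u_\theta$ in every state.

\subsection{Strategy and Equilibrium}

In a symmetric equilibrium, every sender approves with probability $x_g$ after signal $g$ and $x_b$ after signal $b$. We label the messages so that $x_g\ge x_b$. In state $\theta$, the tally $T$ is binomial with success probability
\[
p_\theta:=\rho_\theta x_g+(1-\rho_\theta)x_b.
\]
If $x_g>x_b$, then $0<p_L<p_M<p_H<1$, so a higher tally raises the odds of both $M$ and $H$ against $L$. The receiver therefore adopts the proposal exactly when $T\ge k$, for some cutoff $k\in\{0,\dots,N+1\}$. As in Chen's paper, where the cutoff is written $\hat T$, she adopts it when indifferent.

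An equilibrium is \emph{informative} if $x_g>x_b$ and $1\le k\le N$. The \emph{error} of an equilibrium is
\[
\mathcal E:=\PP(\text{proposal}\mid L)+\PP(\text{status quo}\mid H).
\]
In a symmetric equilibrium that is not informative, the decision is independent of the state, so $\mathcal E=1$. A sequence of equilibria, one for each $N$, \emph{aggregates information} if $\mathcal E\to0$ along it.

\section{Characterization of Equilibria}

\subsection{Best Responses}

Fix strategies with $x_g>x_b$ and $1\le k\le N$. A sender's message matters only when exactly $k-1$ others approve. In state $\theta$, this has probability
\[
\pi_\theta:=\binom{N-1}{k-1}p_\theta^{k-1}(1-p_\theta)^{N-k}>0.
\]
Define
\[
G:=\sum_\theta u_\theta\rho_\theta\pi_\theta,\qquad
B:=\sum_\theta u_\theta(1-\rho_\theta)\pi_\theta,\qquad
R:=\sum_\theta v_\theta(1-p_\theta)\pi_\theta .
\]
Up to positive factors, $G$ and $B$ are a sender's gains from approving after signals $g$ and $b$. Likewise, $R$ is the receiver's gain from the proposal at tally $k-1$, because $\PP(T=k-1\mid\theta)=\frac{N}{N-k+1}(1-p_\theta)\pi_\theta$. In an informative equilibrium, $x_g>0$ and the receiver refuses at $k-1$. Hence
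\begin{equation}\label{eq:ic}
G\ge 0>R.
\end{equation}

\begin{lemma}\label{lem:bad}
Every informative equilibrium has $x_b=0$.
\end{lemma}

\begin{proof}
Since $v_\theta\ge u_\theta$ and $1-p_\theta=(1-x_g)\rho_\theta+(1-x_b)(1-\rho_\theta)$,
\begin{equation}\label{eq:compare}
R\ge(1-x_g)G+(1-x_b)B.
\end{equation}
So \eqref{eq:ic} forces $B<0$, and a sender with signal $b$ rejects.
\end{proof}

We may therefore write an informative equilibrium as $(x,k)$, where $x:=x_g\in(0,1]$ and $p_\theta=\rho_\theta x$.

\subsection{Pivotal Probabilities}

The next lemma is a statement about binomial probabilities and does not involve incentives.

\begin{lemma}\label{lem:pivot}
There is a constant $C>0$, depending only on $\rho_L,\rho_M,\rho_H$, such that, whenever $1\le k\le N$ and $p_\theta=\rho_\theta x$ with $x\in(0,1]$,
\[
\max\{k,Nx\}\le 1+C\log\frac{\pi_M}{\min\{\pi_L,\pi_H\}}.
\]
\end{lemma}

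\begin{proof}
Let $\ell$ be the logarithm on the right. For $\theta\in\{L,H\}$, put
\[
y:=\frac{(N-k)x}{1-\rho_Mx},\qquad
\sigma_\theta:=\frac{\log\rho_\theta-\log\rho_M}{\rho_\theta-\rho_M}.
\]
The logarithm is increasing and strictly concave, so $\sigma_L>\sigma_H>0$. By $\log(1+z)\le z$,
\begin{align*}
-\ell\le\log\frac{\pi_\theta}{\pi_M}
&=(k-1)\log\frac{\rho_\theta}{\rho_M}
+(N-k)\log\Bigl(1-\frac{(\rho_\theta-\rho_M)x}{1-\rho_Mx}\Bigr)\\
&\le(\rho_\theta-\rho_M)\bigl(\sigma_\theta(k-1)-y\bigr).
\end{align*}
For $\theta=L$ and $\theta=H$, this gives the two sides of
\[
\sigma_L(k-1)-\frac{\ell}{\rho_M-\rho_L}\;\le\; y\;\le\;
\sigma_H(k-1)+\frac{\ell}{\rho_H-\rho_M}.
\]
Comparing the outer expressions gives $k-1\le C_1\ell$, and then the right inequality gives $y\le C_2\ell$, where
\[
C_1:=\frac{1}{\sigma_L-\sigma_H}\Bigl(\frac1{\rho_M-\rho_L}+\frac1{\rho_H-\rho_M}\Bigr),
\qquad C_2:=\sigma_HC_1+\frac1{\rho_H-\rho_M}.
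\]
Both $k$ and $Nx=kx+(N-k)x$ are at most $k+y$. Take $C:=C_1+C_2$.
\end{proof}

\section{Failure of Information Aggregation}

With $C$ as in Lemma~\ref{lem:pivot}, define three positive constants, none of which depends on $N$:
\[
K:=\max\Bigl\{\frac{u_H}{|u_M|\,\rho_M},\ \frac{|v_L|}{v_M(1-\rho_M)}\Bigr\},
\qquad T_0:=1+C\log(1+K),\qquad c:=(1-\rho_H)^{T_0}.
\]

\begin{theorem}[{\citealp[Theorem~3]{chen}}]\label{thm:main}
Let $q_M>0$. For every $N$:
\begin{enumerate}
\item each informative equilibrium $(x,k)$ satisfies $Nx<T_0$ and $k<T_0$;
\item each symmetric equilibrium has error $\mathcal E>c$.
\end{enumerate}
Consequently, information is not aggregated along any sequence of symmetric equilibria.
\end{theorem}

\begin{proof}
Equilibria that are not informative have $\mathcal E=1>c$, so consider an informative equilibrium $(x,k)$. In \eqref{eq:ic}, discard the negative $L$-term of $G$ and the positive $H$-term of $R$. This leaves
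\begin{equation}\label{eq:drop}
|u_M|\,\rho_M\pi_M\le u_H\rho_H\pi_H,\qquad
v_M(1-p_M)\pi_M\le|v_L|(1-p_L)\pi_L.
\end{equation}
Since $p_M=\rho_Mx\le\rho_M$, it follows that
\begin{equation}\label{eq:K}
\pi_M\le K\min\{\pi_L,\pi_H\}.
\end{equation}
Lemma~\ref{lem:pivot} now gives $\max\{k,Nx\}\le1+C\log K<T_0$.

If nobody approves, the receiver keeps the status quo. Concavity gives $\log(1-\rho_Hx)\ge x\log(1-\rho_H)$, and so
\[
\mathcal E\ge\PP(T=0\mid H)=(1-\rho_Hx)^N\ge(1-\rho_H)^{Nx}>c.\qedhere
\]
\end{proof}

The constants show what happens as the disagreement state becomes rare. With payoffs and signals fixed, $K=O(1/q_M)$ as $q_M\to0$. Hence $T_0=O(\log(1/q_M))$, and the error is at least a fixed power of $q_M$, whatever the size of the population. Appendix~\ref{ap:sharp} shows that cutoffs of order $\log(1/q_M)$ do occur.

Assumption \eqref{eq:order} entered only through Lemma~\ref{lem:bad}. Without it, the same proof applies once we allow rejections to be counted in place of approvals.

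\begin{proposition}\label{prop:mirror}
Even if \eqref{eq:order} fails, the error is bounded away from zero over all $N$ and all symmetric equilibria.
\end{proposition}

\begin{proof}
Only informative equilibria with $x_b>0$ remain to be treated. In such an equilibrium $B\ge0$. Since $u_L<0<u_H$,
\[
(1-\rho_M)G=\rho_MB+\sum_\theta u_\theta(\rho_\theta-\rho_M)\pi_\theta>0.
\]
Thus $x_g=1$, and $1-p_\theta=(1-\rho_\theta)x'$ with $x':=1-x_b\in(0,1]$. Canceling $x'$ in \eqref{eq:drop} again yields \eqref{eq:K}.

Now $\pi_\theta$ is also the probability that exactly $N-k$ of the other senders reject. Lemma~\ref{lem:pivot} therefore applies with $x'$, the cutoff $N-k+1$, and the signal probabilities $1-\rho_H<1-\rho_M<1-\rho_L$. It gives $Nx'<T_0'$ for a constant $T_0'$ independent of $N$. Hence
\[
\mathcal E\ge\PP(T=N\mid L)=\bigl(1-(1-\rho_L)x'\bigr)^N\ge\rho_L^{Nx'}>\rho_L^{T_0'}.\qedhere
\]
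\end{proof}

\section{Conditions for Information Transmission}

We return to assumption \eqref{eq:order}. In Chen's terminology, transmission \emph{persists} if there is an informative equilibrium for every large enough $N$. It \emph{fails} if, for every large enough $N$, there is none.

\begin{theorem}[{\citealp[Theorem~4]{chen}}]\label{thm:trans}
Let $q_M>0$.
\begin{enumerate}
\item If $\kappa>\rho_H/\rho_L$, transmission fails.
\item Suppose $\kappa<\rho_H/\rho_L$, and fix $q_H/q_L$. There is a number $\hat q\in(0,1)$ such that transmission persists for $q_M<\hat q$ and fails for $q_M>\hat q$. Raising $\kappa$ by changing any one of $U_S(L)$, $U_S(H)$, $U_R(L)$, $U_R(H)$ weakly lowers $\hat q$.
\end{enumerate}
\end{theorem}

Without the disagreement state, aggregation is possible whenever $\kappa<\frac{\rho_H(1-\rho_L)}{\rho_L(1-\rho_H)}$ (\citealp{lm,battaglini}; see \citealp[Theorem~2]{chen}). The first part thus gives Chen's discontinuity: for $\kappa$ between the two thresholds, any $q_M>0$ ends communication in large populations.

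The proof is in Appendix~\ref{ap:trans}. It rests on the fact that the two inequalities \eqref{eq:ic} are also sufficient for an informative equilibrium to exist. Less conflict of either kind relaxes them, which gives both the threshold and its monotonicity.

\section{Concluding Remarks}

The failure of aggregation comes down to one comparison. Incentives require that being pivotal is not much more likely in the disagreement state than in either of the other states. Concavity of the logarithm makes it much more likely than in at least one of them, unless the cutoff and the expected number of approvals are both small.

The argument uses binary signals, which make the approval probability an affine function of the single number $\rho_\theta$. We have not addressed Chen's extensions to richer signal spaces or to mediated communication.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem~\ref{thm:trans}}\label{ap:trans}

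The argument for the first part and the passage to a Poisson limit in the second follow \citet{chen}. The device of raising $x$ in the next lemma is taken from the proof of Chen's Proposition~3. Using it here spares us from solving the senders' indifference condition.

\begin{lemma}\label{lem:exist}
Let $1\le k\le N$. If \eqref{eq:ic} holds for $x_b=0$ and some $x_g=x\in(0,1]$, then there is an informative equilibrium with cutoff $k$.
\end{lemma}

\begin{proof}
The receiver's gain from the proposal at tally $t$ has the sign of
\[
v_L+\sum_{\theta\in\{M,H\}}v_\theta
\Bigl(\frac{\rho_\theta}{\rho_L}\Bigr)^{t}
\Bigl(\frac{1-\rho_\theta x}{1-\rho_Lx}\Bigr)^{N-t},
\]
which is increasing in $t$ and nonincreasing in $x$. Replace $x$ by the largest number in $[x,1]$ at which $G\ge0$. Then $R<0$ still holds. By continuity, either $G=0$ or $x=1$, so senders with signal $g$ are best responding. Inequality \eqref{eq:compare}, which does not presume equilibrium, gives $B<0$, so senders with signal $b$ are best responding too. Finally, the receiver's gain at tally $k$ has the sign of $\sum_\theta v_\theta\rho_\theta\pi_\theta\ge G\ge0$. Her best response is therefore the cutoff $k$.
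\end{proof}

\paragraph{First part.}
In an informative equilibrium, discarding the $M$-terms in \eqref{eq:ic} gives
\[
|u_L|\,\rho_L\pi_L\le u_H\rho_H\pi_H,\qquad
v_H(1-\rho_Hx)\pi_H\le|v_L|(1-\rho_Lx)\pi_L.
\]
Multiplying these yields $\kappa\le\frac{\rho_H}{\rho_L}\cdot\frac{1-\rho_Lx}{1-\rho_Hx}$. By Theorem~\ref{thm:main}, $x<T_0/N$. If $\kappa>\rho_H/\rho_L$, this is impossible for large $N$.

\paragraph{Second part.}
For $x_b=0$ and $x_g=x>0$, condition \eqref{eq:ic} reads
\begin{equation}\label{eq:finite}
\sum_\theta q_\theta U_S(\theta)\rho_\theta^{k}(1-\rho_\theta x)^{N-k}\ \ge\ 0\ >\
\sum_\theta q_\theta U_R(\theta)\rho_\theta^{k-1}(1-\rho_\theta x)^{N-k+1}.
\end{equation}
Let $Q$ be the set of $q_M\in(0,1)$ for which some integer $k\ge1$ and some real $\mu\ge0$ satisfy
\begin{equation}\label{eq:limit}
\sum_\theta q_\theta U_S(\theta)\rho_\theta^{k}e^{-\rho_\theta\mu}\ \ge\ 0\ \ge\
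\sum_\theta q_\theta U_R(\theta)\rho_\theta^{k-1}e^{-\rho_\theta\mu},
\end{equation}
and put $\hat q:=\sup Q$. After division by $q_H$, only the $M$-terms in \eqref{eq:limit} depend on $q_M$. They are negative on the left and positive on the right. They are also proportional to $q_M/q_H$, which is strictly increasing in $q_M$ and tends to zero with it.

\medskip\noindent\emph{The threshold is positive.}
Without their $M$-terms, both inequalities in \eqref{eq:limit} are strict exactly when
\begin{equation}\label{eq:w}
\frac{\rho_L}{\rho_H}\cdot\frac{U_R(H)}{|U_R(L)|}<w<\frac{U_S(H)}{|U_S(L)|},
\qquad\text{where }
w:=\frac{q_L}{q_H}\Bigl(\frac{\rho_L}{\rho_H}\Bigr)^{k}e^{(\rho_H-\rho_L)\mu}.
\end{equation}
This interval is nonempty because $\kappa<\rho_H/\rho_L$. Any positive value of $w$ can be obtained by taking $k$ large and then choosing $\mu\ge0$. Hence $Q$ contains all small $q_M$.

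\medskip\noindent\emph{Persistence.}
Let $q_M<\hat q$, and take $(k,\mu)$ satisfying \eqref{eq:limit} at a larger element of $Q$. At $q_M$ both inequalities are strict, so we may assume $\mu>0$. With $x=\mu/N$, the sums in \eqref{eq:finite} converge to those in \eqref{eq:limit}. Thus \eqref{eq:finite} holds for all large $N$, and Lemma~\ref{lem:exist} supplies an informative equilibrium with cutoff $k$.

\medskip\noindent\emph{Failure.}
Suppose informative equilibria exist for infinitely many $N$. By Theorem~\ref{thm:main}, along a subsequence $k$ is constant and $Nx$ converges to some $\mu\ge0$. Taking limits in \eqref{eq:finite} gives \eqref{eq:limit}, so $q_M\le\hat q$.

\medskip\noindent\emph{The threshold is below one.}
For $q_M$ near one we have $K<1$. An informative equilibrium would then have $1\le k\le1+C\log K<1$, so none exists. Since transmission persists below $\hat q$, we conclude that $\hat q<1$.

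\medskip\noindent\emph{Comparative statics.}
A change in one payoff that raises $\kappa$ either lowers $U_S(L)$ or $U_S(H)$, or raises $U_R(L)$ or $U_R(H)$. It therefore lowers the left sum in \eqref{eq:limit} or raises the right sum. The set $Q$ can only shrink, so $\hat q$ weakly falls. \qed

\subsection{The Order of the Bound on the Cutoff}\label{ap:sharp}

Suppose $\kappa<\rho_H/\rho_L$. Fix $q_H/q_L$ and a number $w$ in the interval \eqref{eq:w}. For each large $k$, this value of $w$ is attained at some $\mu_k>0$, which is affine in $k$. Set $\mu=\mu_k$ in \eqref{eq:limit} and divide by $q_H\rho_H^ke^{-\rho_H\mu_k}$. The $L$- and $H$-terms become constants that satisfy both inequalities strictly. The $M$-terms are at most $A^kq_M/q_H$ in absolute value, for some constant $A>1$. If
\[
k=\Bigl\lfloor\frac{\log(1/q_M)}{2\log A}\Bigr\rfloor,
\]
they are $O(\sqrt{q_M})$, so \eqref{eq:limit} holds strictly for small $q_M$. By the persistence step above, this $k$ is an equilibrium cutoff for all large $N$. The order $\log(1/q_M)$ of $T_0$ therefore cannot be lowered.

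\end{document}
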